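\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Idempotents up a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Idempotent Measure Conjecture in every theory which is $\NSOP_n$ for some $n\geq 3$. In such a theory, an idempotent frequency interpretation measure is the unique invariant measure on its stabilizer. This holds for convolution on a definable group and also for convolution over the automorphism group, where the conjecture is known to fail under NIP. The proof shows, in an arbitrary theory, that an idempotent which escapes its stabilizer produces definable approximations to the nested cones of a dense tree.
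\end{abstract}

\maketitle

\section{Introduction}

Let $\cU$ be a monster model of a complete theory $T$, let $M$ be a small model, and let $G$ be a definable group. The Newelski product makes $S_G^{\inv}(\cU,M)$ into a compact semigroup, and Ellis theory organizes such a semigroup around its idempotents. Gannon and Rzepecki \cite{GR} describe the minimal idempotents and their groups for definably amenable NIP groups, and they show by example that the picture changes without NIP. We study the idempotents which one might expect to behave well without NIP: generically stable types and, more generally, frequency interpretation (\emph{fim}) measures.

On a locally compact group, the idempotent probability measures are the Haar measures of compact subgroups. The \emph{Idempotent Measure Conjecture} predicts the same for fim measures: an idempotent should concentrate on its stabilizer and be the unique invariant measure there. Chernikov, Gannon and Krupi\'nski \cite{CGK} posed the problem for definable groups. Gannon, Hoffmann and Krupi\'nski \cite{GHK} stated a stronger form, for a convolution in which $\Aut(\cU)$ takes the place of $G$. Hoffmann and Rzepecki \cite{HR} reduced this form to properties of supports.

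The group form is known for stable theories \cite{CG}, for abelian groups and for types in rosy theories \cite{CGK}, and for further classes of groups \cite{Hof1}. Chernikov \cite{CheNIP} recently proved it for NIP theories, and Hoffmann \cite{Hof2} for NATP theories. Much less is known about the automorphism form. It holds in stable theories, for types in rosy theories, and for Kim--Pillay invariant measures under NIP \cite{GHK}. Hoffmann \cite[Appendix A]{Hof1} showed that it \emph{fails} in an NIP theory. So the independence property is not what obstructs it. We show that the obstruction is order.

\begin{theorem}\label{thm:main}
Suppose that $T$ is $\NSOP_n$ for some $n\geq3$. Let $\bar m$ enumerate a small model $M$.
\begin{enumerate}
\item Let $\mu$ be a global measure on $\tp(\bar m/\emptyset)$ which is fim over $M$, and write $\Stab(\mu)=\{\sigma\in\Aut(\cU):\ \models\pi(\sigma(\bar m);\bar m)\}$ with $\pi$ a partial type. Then $\mu$ is idempotent if and only if it is the unique $M$-invariant, $\Stab(\mu)$-invariant measure concentrated on $\pi(\bar x;\bar m)$.
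\item Let $G$ be an $M$-definable group and let $\mu$ be a global measure on $G$ which is fim over $M$, with right stabilizer $H$. Then $\mu$ is idempotent if and only if it is the unique left $H$-invariant, and the unique right $H$-invariant, measure concentrated on $H$.
\end{enumerate}
\end{theorem}

To our knowledge, (1) is new already for measures in simple theories and for types in $\NSOP_1$ theories. The case $n=3$ of (2) follows from \cite{Hof2}, because $\NSOP_3$ coincides with $\NSOP_1$ \cite{CheSOP,Mut} and so implies NATP. The cases $n\geq4$ are new. Both parts come from one statement about arbitrary theories; the terms are explained in Definition~\ref{def:kernel}.

\begin{theorem}\label{thm:kernel}
If $T$ has an idempotent fim kernel which is not transitive, then $T$ has $\SOP_n$ for every $n\geq3$.
\end{theorem}

The example to keep in mind is a random walk which climbs a dense tree, entering a new branch at each step (Example~\ref{ex:tree}). The cones that it enters are nested, and this gives an order. Our task is to recover the cones from the walk alone. We define a cone as the set of points which depend \emph{as much as possible} on a random sample. Such a point has no room left to depend on anything independent of the sample, so a given formula with given parameters is almost constant on a random cone. This step was suggested by the local weight argument for abelian groups in \cite{CGK}. It uses the theorem of Conant, Gannon and Hanson \cite{CGH2} that Morley products of fim measures are fim.

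The formula which controls a cone is more complicated than the one defining it. For this reason we obtain $\SOP_n$ for each $n$, but not the strict order property itself. We do not decide the conjecture for NSOP theories which have $\SOP_n$ for all $n$ (Question~\ref{q:nsop}).

Section~2 sets up kernels and deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:kernel}. Section~3 treats sets which the walk cannot leave. Section~4 constructs cones and proves the main estimate (Proposition~\ref{prop:cone}). Section~5 turns cones into a witness for $\SOP_n$. Section~6 gives a limiting example.

\section{Preliminaries}

Tuples are small and may be infinite. We identify type-definable sets with closed subsets of type spaces, and Keisler measures with regular Borel probability measures on type spaces. A \emph{predicate over $A$} is a continuous real function on a closed subset of a type space over $A$. Formulas are regarded as $\{0,1\}$-valued predicates, and $\nu(g)$ is the integral of $g$ against $\nu$.

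\subsection{Keisler measures}
Suppose that $\nu$ is definable over $A$. For a predicate $g(y,z)$ over $A$, the function $z\mapsto\nu(g(\cdot,z))$ is again a predicate over $A$, and $(\nu\otimes\lambda)(g)$ is its integral against $\lambda$. We write $\nu^{(k)}$ for the $k$-th Morley power.

A bounded upper semicontinuous function on a compact space is the infimum of a directed family of continuous functions, and by regularity its integral is the infimum of their integrals. Hence, if $g$ is bounded and upper semicontinuous, so is $z\mapsto\nu(g(\cdot,z))$, and the description of $(\nu\otimes\lambda)(g)$ remains valid. The same goes for lower semicontinuous functions. We also use that the measure of a directed intersection of closed sets is the infimum of their measures.

A global measure $\mu$ is \emph{fim over $M$} if it is definable over $M$ and, for each formula $\psi(y,z)$, the predicates
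\begin{equation}\label{eq:fim}
\Delta^\psi_k(y_1,\dots,y_k)=\sup_b\Big|\frac1k\sum_{i\leq k}\psi(y_i,b)-\mu(\psi(\cdot,b))\Big|
\end{equation}
satisfy $\mu^{(k)}(\Delta^\psi_k)\to0$. This is a restatement of the usual definition \cite{HPS}. By uniform approximation, the same convergence holds when $\psi$ is a predicate over $M$.

\begin{fact}\label{fact:fim}
Let $\mu$ be fim over $M$.
\begin{enumerate}
\item \cite[Theorem 5.16]{CGH1} $\mu_y\otimes\nu_z=\nu_z\otimes\mu_y$ for every definable measure $\nu$. In particular $\mu^{(k)}$ is invariant under permutations of the coordinates.
\item \cite{CGH2} Every $\mu^{(k)}$ is fim over $M$.
\end{enumerate}
\end{fact}

\subsection{Order properties}
A \emph{cycle of length $\ell\geq1$} for a binary relation $\rho$ is a sequence $a_0,\dots,a_\ell=a_0$, repetitions allowed, with $\rho(a_j,a_{j+1})$ for all $j<\ell$. For $n\geq3$, the theory $T$ has $\SOP_n$ \cite{Sh} if some formula $\rho$ has no cycles of length at most $n$, although there is an infinite sequence $(a_i)$ with $\rho(a_i,a_j)$ for all $i<j$. The property $\NSOP_n$ is preserved by naming parameters and by interpretations.

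\subsection{Kernels}

\begin{definition}\label{def:kernel}
Let $X$ be the set of realizations of a complete type over $\emptyset$. An \textbf{idempotent fim kernel} on $X$ assigns to each $e\in X$ a global measure $\mu_e$ concentrated on $X$, so that:
\begin{enumerate}
\item[(K1)] $\mu_{\sigma(e)}=\sigma\cdot\mu_e$ for all $\sigma\in\Aut(\cU)$;
\item[(K2)] $\dcl(e)$ is a model, and $\mu_e$ is fim over it;
\item[(K3)] $\int\mu_x(\varphi(\cdot,b))\,d\mu_e(x)=\mu_e(\varphi(\cdot,b))$ for every formula $\varphi(y,b)$.
\end{enumerate}
For a small set $A$ containing $e$, let $\Sigma(e;A)$ be the set of $x$ such that $\tp(x/A)$ is in the support of $\mu_e|_A$. The kernel is \textbf{transitive} if $\mu_x=\mu_e$ for all $x\in\Sigma(e;e)$.
\end{definition}

By (K1), transitivity does not depend on $e$. For a predicate $g(y,z)$ put
\[
Pg(x,z)=\mu_x(g(\cdot,z))\qquad(x\in X).
\]
Since $X$ is a complete type, (K1) and definability show that $Pg$ is a predicate over the same parameters as $g$. So the integral in (K3) makes sense, and (K3) says that $PPg=Pg$.

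It is known that the conjecture comes down to concentration on the stabilizer.

\begin{fact}\label{fact:reduce}
Let $T$ be arbitrary.
\begin{enumerate}
\item \cite[Lemma 2.26, Corollaries 6.7 and 6.13]{GHK}; see also \cite[Section 3]{HR}. In the setting of Theorem~\ref{thm:main}(1), a partial type $\pi$ as stated exists, and the condition on the right implies idempotency. That condition holds as soon as $\mu$ concentrates on $\pi(\bar x;\bar m)$ and all $\mu^{(k)}$ are fim.
\item \cite[Fact 3.35 and Remark 3.39]{CGK}; see also \cite[Section 5]{CheNIP}. In the setting of Theorem~\ref{thm:main}(2), $H$ is type-definable over $M$. If $\mu(H)=1$, then $\mu$ is idempotent and is the unique left and the unique right $H$-invariant measure on $H$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:kernel}]
(1) Let $X$ be the set of realizations of $\tp(\bar m/\emptyset)$ and put $\mu_{\sigma(\bar m)}=\sigma\cdot\mu$. This is well defined because $\mu$ is $M$-invariant. The convolution of \cite{GHK} satisfies $\mu*\mu=\int\mu_x\,d\mu(x)$ (see \cite[Section 2]{HR}), so an idempotent $\mu$ gives an idempotent fim kernel. The kernel is transitive by Theorem~\ref{thm:kernel}. Thus $\sigma\cdot\mu=\mu$ whenever $\sigma(\bar m)\in\Sigma(\bar m;\bar m)$, and $\mu$ concentrates on $\pi(\bar x;\bar m)$. Now apply Facts~\ref{fact:fim}(2) and~\ref{fact:reduce}(1).

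(2) We use the affine sort construction, as in \cite[Section 5]{GHK}. Name the elements of $M$ and add a sort $X$ with a regular left action of $G$. The new theory is interpretable in the old one, so it is $\NSOP_n$. For $s,s'\in X$, the map $gs\mapsto gs'$ together with the identity on $\cU$ is an automorphism, so $X$ is a complete type. Once $s$ is named, $X$ is just a definable copy of $G$.

Let $\mu_s$ be the image of $\mu$ under $g\mapsto gs$. Then (K1) and (K2) hold, with $\dcl(s)=M\cup G(M)s$. The measure $\mu_{hs}$ is the image of $\mu\cdot h$ under the same map, so (K3) says that $\mu*\mu=\mu$. Transitivity says that $\mu\cdot h=\mu$ whenever $\tp(h/M)$ is in the support of $\mu|_M$, which gives $\mu(H)=1$. Now apply Fact~\ref{fact:reduce}(2).
\end{proof}

Throughout Sections 3--5, $T$ is arbitrary and $(\mu_e)_{e\in X}$ is a fixed idempotent fim kernel.

\section{Absorbing sets}

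\begin{definition}
A type-definable set $L\subseteq X$ is \textbf{absorbing} if $\mu_x(L)=1$ for all $x\in L$. For a type-definable $K\subseteq X$, let $K^\circ=\{x\in X:\mu_x(K)=1\}$.
\end{definition}

A small intersection of absorbing sets is absorbing. The set $K^\circ$ is type-definable, uniformly in the parameters of $K$, and it contains every absorbing subset of $K$. The variance computation below is classical for idempotent Markov operators; compare \cite{Bla}.

\begin{lemma}\label{lem:abs}
Let $K\subseteq X$ be type-definable, and let $h=Pg$ for a predicate $g(y)$ with parameters.
\begin{enumerate}
\item $K^\circ$ is absorbing.
\item If $K=\{x:h(x)\geq t\}$, then $K^\circ\subseteq K$.
\item If $L$ is non-empty and absorbing, then the set of points of $L$ at which $h|_L$ attains its maximum is non-empty and absorbing.
\item If $B$ is small and $c\in\Sigma(e;Be)$, then $\{x\in X:\mu_x|_B=\mu_c|_B\}$ is absorbing.
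\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in K^\circ$ and let $\psi$ be a formula containing $K$. Then $P\psi\leq1$ and $\mu_x(P\psi)=\mu_x(\psi)=1$, so $\{P\psi=1\}$ has $\mu_x$-measure one. Intersect over $\psi$.

(2) and (3) follow from $h(x)=\mu_x(h)$ and compactness.

(4) Suppose that $g$ is over $B$, and put $v=P(h^2)-h^2$. Since $Ph=h$,
\[
v(x)=\int(h(y)-h(x))^2\,d\mu_x(y)\geq0 .
\]
Moreover $\mu_e(v)=PP(h^2)(e)-P(h^2)(e)=0$. So $v$ vanishes on $\Sigma(e;Be)$, and therefore $\{y:h(y)=h(c)\}$ has $\mu_c$-measure one. Intersecting over all $g$, we see that the set in question has $\mu_c$-measure one. It is type-definable over $B$, so it has $\mu_x$-measure one for each of its members $x$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $e,c\in X$. If $\mu_c|_{ec}=\mu_e|_{ec}$, then $\mu_c=\mu_e$.
\end{lemma}

\begin{proof}
Both measures are definable over $ec$. Restrict all measures to $ec$, and suppose inductively that $\mu_c^{(k)}=\mu_e^{(k)}$. By Fact~\ref{fact:fim}(1), up to a permutation of variables,
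\[
\mu_c^{(k+1)}=\mu_c\otimes\mu_e^{(k)}=\mu_e^{(k)}\otimes\mu_c=\mu_e^{(k)}\otimes\mu_e=\mu_e^{(k+1)}.
\]
Now let $\Delta_k^\psi$ be as in \eqref{eq:fim} for $\mu_e$. For every $b$ we get
\[
|\mu_c(\psi(\cdot,b))-\mu_e(\psi(\cdot,b))|\leq\mu_c^{(k)}(\Delta_k^\psi)=\mu_e^{(k)}(\Delta_k^\psi)\longrightarrow0.\qedhere
\]
\end{proof}

\section{Cones}

In this section we fix $e\in X$ and write $\mu=\mu_e$.

\begin{definition}
A \textbf{cone family} of arity $r\geq1$ is a set $Z\subseteq X\times X^r$, type-definable over $e$, such that each fiber $Z(\bar c)$ is absorbing and
\begin{equation}\label{eq:tail}
x\in Z(\bar c)\ \Longrightarrow\ \mu_x|_e=\mu_{c_1}|_e .
\end{equation}
Its \textbf{loss} is $\ell(Z)=\mu^{(r)}\{\bar c:Z(\bar c)=\emptyset\}$. A \textbf{refinement} of $Z$ is a cone family $Z'$ of arity at least $r$ with $Z'(\bar c,\bar d)\subseteq Z(\bar c)$ for all $\bar c,\bar d$.
\end{definition}

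We add dummy variables freely. Given a cone family $Z$ and a predicate $g(y,z)$ over $e$ with values in $[0,1]$, define
\[
g^Z(\bar c,z)=\begin{cases}\max_{x\in Z(\bar c)}Pg(x,z)&\text{if }Z(\bar c)\neq\emptyset,\\ Pg(c_1,z)&\text{otherwise,}\end{cases}
\qquad
\langle g\rangle_Z(z)=\int g^Z(\bar c,z)\,d\mu^{(r)}(\bar c).
\]
So $\langle g\rangle_Z$ is the expected value of $g$ when an adversary may choose the starting point inside a random cone.

\begin{remark}\label{rem:usc}
The function $\langle g\rangle_Z$ is upper semicontinuous. Indeed, the set $E=\{\bar c:Z(\bar c)\neq\emptyset\}$ is closed, and $1_E\cdot g^Z$ is upper semicontinuous. The integral of $Pg(c_1,z)$ over the complement of $E$ is continuous in $z$, being a uniform limit of integrals over $e$-definable sets.

If $Z'$ refines $Z$, then $g^{Z'}\leq g^Z$ except where $Z'$ is empty and $Z$ is not. Hence
\begin{equation}\label{eq:refine}
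\langle g\rangle_{Z'}\leq\langle g\rangle_Z+\ell(Z')-\ell(Z).
\end{equation}
\end{remark}

We first defeat the adversary when the parameter $z$ is itself a random sample.

\begin{lemma}\label{lem:weight}
Let $Z$ be a cone family, let $g(y,\bar z)$ be a predicate over $e$ on $X\times X^m$ with values in $[0,1]$, and let $\eta>0$. There is a refinement $Z'$ of $Z$ such that
\[
\ell(Z')\leq\ell(Z)+\eta\qquad\text{and}\qquad\mu^{(m)}(\langle g\rangle_{Z'})\leq\mu^{(m+1)}(g)+3\eta .
\]
\end{lemma}

\begin{proof}
All integrals below are against Morley powers of $\mu$. Put
\[
\bar g(y)=\mu^{(m)}(g(y,\cdot)),\qquad D(x,\bar z)=Pg(x,\bar z)-P\bar g(x).
\]
Then $|D|\leq1$. Since $\mu_x$ commutes with $\mu^{(m)}$, we have
\begin{equation}\label{eq:centered}
\int D(x,\bar z)\,d\mu^{(m)}(\bar z)=0\qquad\text{for every }x\in X.
\end{equation}
Let $E=\{\bar c:Z(\bar c)\neq\emptyset\}$. For $\bar z_1,\dots,\bar z_N\in X^m$ put $\Gamma_N(x)=\sum_{i\leq N}D(x,\bar z_i)$, and set
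\[
\phi_N(\bar c,\bar z_1,\dots,\bar z_N)=\max_{x\in Z(\bar c)}\Gamma_N(x)\quad\text{for }\bar c\in E,
\]
with $\phi_N=0$ for $\bar c\notin E$. Over $E$ the function $\phi_N$ is upper semicontinuous. Let $\Phi_N=\int\phi_N$. Since $\mu^{(m)}$ is fim, \eqref{eq:centered} gives $\int\sup_x|\Gamma_N(x)|=o(N)$, and so $\Phi_N=o(N)$. We may therefore fix $N$ with
\[
\Phi_{N+1}-\Phi_N<\eta .
\]

Choose a predicate $\tau(\bar c,\bar z_1,\dots,\bar z_N)$ over $e$ with $\tau\geq\phi_N$ over $E$ and $\int_E(\tau-\phi_N)<\eta^2$. Define
\[
Z'(\bar c,\bar z_1,\dots,\bar z_N)=Z(\bar c)\cap\{x:\Gamma_N(x)\geq\tau-\eta\}^\circ .
\]
By Lemma~\ref{lem:abs}(1), this is a cone family refining $Z$. Let $E'$ be the set where it is non-empty. As a function of $x$, $\Gamma_N$ is in the image of $P$. So if $\bar c\in E$ and $\tau-\phi_N\leq\eta$, then by Lemma~\ref{lem:abs}(3) the fiber of $Z'$ contains all maximizers of $\Gamma_N$ on $Z(\bar c)$. By Markov's inequality $E\setminus E'$ has measure at most $\eta$, which is the first assertion.

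Let $x$ lie in a fiber of $Z'$. By Lemma~\ref{lem:abs}(2), $\Gamma_N(x)\geq\phi_N-\eta$. Hence, for any further tuple $\bar z=\bar z_{N+1}$,
\[
D(x,\bar z)=\Gamma_{N+1}(x)-\Gamma_N(x)\leq\phi_{N+1}-\phi_N+\eta .
\]
Also $P\bar g(x)=P\bar g(c_1)$ by \eqref{eq:tail}. Consequently
\[
g^{Z'}\leq P\bar g(c_1)+\phi_{N+1}-\phi_N+\eta\ \text{ over }E',\qquad
g^{Z'}=P\bar g(c_1)+D(c_1,\bar z)\ \text{ elsewhere.}
\]
We integrate these. The term $P\bar g(c_1)$ contributes $\mu(\bar g)=\mu^{(m+1)}(g)$ by (K3). The term $D(c_1,\bar z)$ contributes $0$ by \eqref{eq:centered}, because $E'$ does not involve $\bar z$. Finally $|\phi_{N+1}-\phi_N|\leq1$, so
\[
\int_{E'}(\phi_{N+1}-\phi_N)\leq\Phi_{N+1}-\Phi_N+\eta<2\eta .
\]
The second assertion follows.
\end{proof}

The next proposition removes the assumption that the parameter is random. If the adversary could bias a formula at some parameter $b$, then by playing $k$ times they would produce a sample on which the frequency of that formula is wrong. Lemma~\ref{lem:weight} prevents this.

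\begin{proposition}\label{prop:cone}
Let $Z$ be a cone family, $\psi(y,z)$ a formula, and $\epsilon>0$. There is a refinement $Z'$ of $Z$ with $\ell(Z')\leq\ell(Z)+\epsilon$ such that
\[
\langle\psi\rangle_{Z'}(b)\leq\mu(\psi(\cdot,b))+\epsilon\qquad\text{for every }b .
\]
\end{proposition}

\begin{proof}
Choose $k$ such that $g_k:=\Delta_k^\psi$ has $\mu^{(k)}(g_k)<\epsilon/2$, and choose $\eta>0$ with $(k^2+4k)\eta<\epsilon/2$. Put $Z_{k+1}=Z$.

For $j=k,\dots,1$ in turn, apply Lemma~\ref{lem:weight} to $Z_{j+1}$ and $g_j(y_1,\dots,y_j)$, with $y=y_j$ and $\bar z=(y_1,\dots,y_{j-1})$. Call the resulting refinement $Z_j$. By Remark~\ref{rem:usc} there is a predicate $g_{j-1}(y_1,\dots,y_{j-1})$ over $e$, with values in $[0,1]$, such that
\[
g_{j-1}\geq\langle g_j\rangle_{Z_j},\qquad\mu^{(j-1)}(g_{j-1})\leq\mu^{(j)}(g_j)+4\eta .
\]
Thus $g_0$ is a constant, at most $\epsilon/2+4k\eta$. Let $Z'=Z_1$. Then $\ell(Z')\leq\ell(Z)+k\eta$, and \eqref{eq:refine} gives
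\begin{equation}\label{eq:step}
\langle g_j\rangle_{Z'}\leq g_{j-1}+k\eta\qquad(1\leq j\leq k).
\end{equation}

Fix $b$ and put $a=\langle\psi\rangle_{Z'}(b)$. We show by downward induction on $j\leq k$ that, for all $y_1,\dots,y_j\in X$,
\begin{equation}\label{eq:hybrid}
\frac1k\Big(\sum_{i\leq j}\psi(y_i,b)+(k-j)a\Big)\leq\mu(\psi(\cdot,b))+g_j(y_1,\dots,y_j)+(k-j)k\eta .
\end{equation}
For $j=k$ this is the definition of $g_k$. Assume it for some $j\geq1$, and fix $y_1,\dots,y_{j-1}$. Given $\bar c$, let $x$ maximize $P\psi(\cdot,b)$ on $Z'(\bar c)$, or let $x=c_1$ if this set is empty. Integrate \eqref{eq:hybrid} in $y_j$ against $\mu_x$. On the left, $\psi(y_j,b)$ becomes $\psi^{Z'}(\bar c,b)$. On the right, $g_j$ becomes a number which is at most $g_j^{Z'}(\bar c,y_1,\dots,y_{j-1})$. The resulting inequality no longer mentions $x$ and holds for all $\bar c$. Integrating it in $\bar c$ and using \eqref{eq:step}, we obtain \eqref{eq:hybrid} for $j-1$.

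For $j=0$ we get $a\leq\mu(\psi(\cdot,b))+g_0+k^2\eta\leq\mu(\psi(\cdot,b))+\epsilon$.
\end{proof}

\begin{corollary}\label{cor:meet}
Let $Z$ be a cone family of arity $r$. Let $L$ be type-definable over a small set $A$ containing $e$, with $\mu(L)=1$. Then for $\mu^{(r)}$-almost every $\tp(\bar c/A)$, either $Z(\bar c)=\emptyset$ or $Z(\bar c)\cap L\neq\emptyset$.
\end{corollary}

\begin{proof}
Let $\psi(y,b)$ be a formula over $A$ disjoint from $L$, so that $\mu(\psi(\cdot,b))=0$. Let $Z'$ be given by Proposition~\ref{prop:cone}. Suppose that $Z(\bar c)$ is non-empty and contained in $\psi(\cdot,b)$. Each fiber $Z'(\bar c,\bar d)$ is absorbing, so either it is empty or $\psi^{Z'}(\bar c,\bar d,b)=1$. The set of such $\bar c$ therefore has measure at most $2\epsilon$. As $\epsilon$ is arbitrary, it is null.

So the closed set $\{\bar c:Z(\bar c)\not\subseteq\psi(\cdot,b)\}$ has measure $1-\ell(Z)$. These sets form a directed family as $\psi$ varies. By compactness their intersection is $\{\bar c:Z(\bar c)\cap L\neq\emptyset\}$.
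\end{proof}

\section{From cones to order}

We now let the base point vary. A cone family of arity $r$ at $e$ is defined by a partial type $Z(x;e,\bar c)$. By (K1), the same partial type defines a cone family with the same properties at every point of $X$. A \textbf{block} is a tuple $u=(e,\bar c)\in X^{1+r}$, and $e$ is its \textbf{base}. We write $Z(u)$ for the corresponding fiber. For $f\in X$, define a measure on blocks by
\[
\nu_f(\chi)=\int\mu_e^{(r)}\big(\chi(e,\cdot)\big)\,d\mu_f(e).
\]
The integrand is a predicate over the parameters of $\chi$. Hence $\nu_f(\chi(\cdot,b))$ is a predicate in $(f,b)$, and $\nu_f|_A$ depends only on $\mu_f|_A$, for any set $A$.

\subsection{A relation without short cycles}
The relation $R(u,v)$ below says that the cone of $v$ lies inside the cone of $u$, up to a loss of one level of precision.

\begin{proposition}\label{prop:rel}
Suppose that the kernel is not transitive. There is $p>0$ with the following property. For every $q\geq1$ and $\eta>0$ there are a cone family $Z$, a $\emptyset$-type-definable set $W$ of blocks, and a formula $R(u,v)$ without parameters, such that:
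\begin{enumerate}
\item $Z(u)\neq\emptyset$ for all $u\in W$, and $\nu_f(W)\geq p$ for all $f\in X$;
\item $\nu_f(R(u,\cdot))>1-\eta$ whenever $u\in W$ and $f\in Z(u)$;
\item $R$ has no cycles of length at most $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a cone which misses part of the walk from its base.} Fix $e\in X$, and choose $c\in\Sigma(e;e)$ with $\mu_c\neq\mu_e$. By Lemma~\ref{lem:unique} there is a formula $\chi$ with $\mu_c(\chi(\cdot;e,c))>\mu_e(\chi(\cdot;e,c))$. For $c_1\in X$ write $h_{c_1}(x)=\mu_x(\chi(\cdot;e,c_1))$. For some $\alpha>0$ the open set
\[
O=\{c_1:h_{c_1}(c_1)>h_{c_1}(e)+2\alpha\}
\]
contains $c$, and so has positive $\mu_e$-measure. Call this measure $2p$.

Let $K(c_1)=\{x:h_{c_1}(x)\geq h_{c_1}(c_1)\}$. For $c_1\in\Sigma(e;e)$ put
\[
Z_0(c_1)=\{x:\mu_x|_e=\mu_{c_1}|_e\}\cap K(c_1)^\circ,
\]
and put $Z_0(c_1)=\emptyset$ otherwise. By Lemma~\ref{lem:abs}(1) and (4), $Z_0$ is a cone family. For $c_1\in\Sigma(e;e)$, the first set in the intersection is absorbing and contains $c_1$. The maximizers of $h_{c_1}$ on it form an absorbing subset of $K(c_1)$, so they belong to $Z_0(c_1)$. Thus $\ell(Z_0)=0$. Also $Z_0(c_1)\subseteq K(c_1)$ by Lemma~\ref{lem:abs}(2).

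By compactness, choose a formula $\beta_0(y;e,c_1)$ such that, for $y,c_1\in X$,
\[
y\in K(c_1)\ \Longrightarrow\ \beta_0(y;e,c_1)\ \Longrightarrow\ h_{c_1}(y)>h_{c_1}(c_1)-\alpha .
\]
The $\mu_e$-mean of $h_{c_1}$ is $h_{c_1}(e)$. So for $c_1\in O$, Markov's inequality gives
\begin{equation}\label{eq:strict}
\mu_e(\beta_0(\cdot;e,c_1))\leq\frac{h_{c_1}(c_1)-2\alpha}{h_{c_1}(c_1)-\alpha}\leq1-\alpha .
\end{equation}

\emph{Step 2: levels of precision.} Put $\epsilon=\alpha/2q$ and $\theta=\eta/2q$. Choose $t>0$ with $t\leq p/q$ and $t<\epsilon\theta$. For $i=1,\dots,q$ we construct a refinement $Z_i$ of $Z_{i-1}$ with $\ell(Z_i)\leq it$, and a formula $\beta_i(y;e,\bar c)$ which is implied by $Z_i$ and implies $\beta_{i-1}$. We shall arrange the following.
\begin{enumerate}
\item[$(*)_i$] For every tuple $b$ with $\mu_e(\beta_{i-1}(\cdot;b))=1$, the set of $\bar c$ such that
\[
\exists y\in X\ \big[\beta_i(y;e,\bar c)\text{ and }\mu_y(\beta_{i-1}(\cdot;b))\leq1-\epsilon\big]
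\]
has measure less than $\theta$, for the appropriate Morley power of $\mu_e$.
\end{enumerate}
Here $b$ fills all the parameter places of $\beta_{i-1}$, including that of the base.

Obtain $Z_i$ by applying Proposition~\ref{prop:cone} to $Z_{i-1}$, the formula $\neg\beta_{i-1}$, and the tolerance $t$. With the partial type $Z_i$ in place of $\beta_i$, the set in $(*)_i$ has measure at most $t/\epsilon<\theta$, by Markov's inequality. For each formula $\beta$ implied by $Z_i$, let $m_\beta(b)$ be the measure of that set with $\beta$ in place of $\beta_i$. The functions $m_\beta$ are upper semicontinuous and form a decreasing net. By the estimate just made, their infimum is less than $\theta$ on the compact set of types $\tp(b/e)$ with $\mu_e(\beta_{i-1}(\cdot;b))=1$. So one of them is less than $\theta$ on that whole set. Take $\beta_i=\beta\wedge\beta_{i-1}$ for this $\beta$.

Let $Z=Z_q$, and regard all the $\beta_i$ as formulas $\beta_i(y;u)$ with $u$ a block. By (K1), the statements $(*)_i$ hold at every base. Let $W$ be the set of blocks $u=(e,\bar c)$ such that $Z(u)\neq\emptyset$ and $\mu_e(\beta_0(\cdot;u))\leq1-\alpha$. Since $\ell(Z)\leq p$, inequality \eqref{eq:strict} gives (1).

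\emph{Step 3: the relation.} For blocks $u$ and $v=(e',\bar c')$, let $R^*(u,v)$ mean that
\begin{enumerate}
\item[(a)] $\mu_{e'}(\beta_q(\cdot;u))>1-2\epsilon$, and
\item[(b)] $\mu_x(\beta_{i-1}(\cdot;u))>\mu_x(\beta_i(\cdot;v))-2\epsilon$ for all $x\in X$ and $1\leq i\leq q$.
\end{enumerate}
This is an open condition on pairs of blocks.

Let $f\in Z(u)$. Since $Z(u)$ is absorbing, $\mu_f$-almost every $e'$ lies in $Z(u)$, and then $\mu_{e'}(\beta_i(\cdot;u))=1$ for all $i$. In particular (a) holds. Apply each $(*)_i$ at the base $e'$, with $b=u$. Outside a set of $\bar c'$ of measure at most $q\theta$, every $y\in X$ satisfying $\beta_i(y;v)$ has $\mu_y(\beta_{i-1}(\cdot;u))>1-\epsilon$, for every $i$. For such $v$ and any $x\in X$, (K3) gives
\[
\mu_x(\beta_{i-1}(\cdot;u))=\int\mu_y(\beta_{i-1}(\cdot;u))\,d\mu_x(y)\geq(1-\epsilon)\,\mu_x(\beta_i(\cdot;v)),
\]
which implies (b). Hence $\nu_f(R^*(u,\cdot))\geq1-\eta/2$.

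Next suppose that $u_0,\dots,u_\ell=u_0$ is a cycle for $R^*$, with $\ell\leq q$ and $u_0\in W$. Let $e_0$ be the base of $u_0$. By (a), and because $\beta_q$ implies $\beta_{\ell-1}$, we have $\mu_{e_0}(\beta_{\ell-1}(\cdot;u_{\ell-1}))>1-2\epsilon$. Applying (b) with $x=e_0$ a further $\ell-1$ times yields
\[
\mu_{e_0}(\beta_0(\cdot;u_0))>1-2\ell\epsilon\geq1-\alpha ,
\]
contrary to $u_0\in W$.

It remains to replace $R^*$ by a formula. Let $R_0$ range over the formulas which imply $R^*$ on pairs of blocks. The continuous functions $(u,f)\mapsto\nu_f(R_0(u,\cdot))$ form an increasing net. Its supremum is at least $1-\eta/2$ on the compact set of types of pairs $(u,f)$ with $u\in W$ and $f\in Z(u)$. So some $R_0$ satisfies (2). This $R_0$ has no cycles of length at most $q$ inside $W$. By compactness it has none inside some formula $W_0\supseteq W$. Take $R(u,v)=W_0(u)\wedge R_0(u,v)$.
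\end{proof}

\subsection{Long chains}
A relation which holds with high probability need not have long chains. We find them by using each cone in only one of two roles, inner or outer. First we fix a limiting distribution of blocks.

Let $Z$ and $W$ be as in Proposition~\ref{prop:rel}. Call a pair $(N,L)$ \textbf{locked} if $N$ is a small set, $L$ is a non-empty absorbing set type-definable over $N$, and $\mu_f|_N$ is the same for all $f\in L$. In this case we write $\nu$ for the common value of $\nu_f|_N$, $f\in L$.

\begin{lemma}\label{lem:lock}
\leavevmode
\begin{enumerate}
\item Suppose that $(N,L)$ is locked and that $\chi$ is a formula over $N$ with $\nu(\chi\wedge W)>0$. Then some $u\in W$ satisfies $\chi$ and has $Z(u)\cap L\neq\emptyset$.
\item There is a locked pair $(N,L)$ such that, for every $\chi$ as in \textup{(1)}, some $u\in W$ with coordinates in $N$ satisfies $\chi$ and has $L\subseteq Z(u)$.
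\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $f\in L$. Since $\mu_f(L)=1$, there is $e\in L$ such that the set of $\bar c$ with $(e,\bar c)\in\chi\wedge W$ has positive $\mu_e^{(r)}$-measure. Since $\mu_e(L)=1$, Corollary~\ref{cor:meet} applies and gives a suitable $\bar c$ in this set.

(2) Any non-empty absorbing set $L$, type-definable over $N$, can be shrunk so that $(N,L)$ becomes locked. Indeed, take $f\in L$ and $c\in\Sigma(f;Nf)$. Then $c\in L$, and by Lemma~\ref{lem:abs}(4) we may intersect $L$ with $\{x:\mu_x|_N=\mu_c|_N\}$. In particular, starting from $(\emptyset,X)$, we obtain a locked pair.

Given a locked pair and a formula $\chi$ as in (1), take $u$ from (1), add its coordinates to $N$, replace $L$ by $L\cap Z(u)$, and lock again. The restriction of $\nu$ to the old parameters does not change. At limit stages take the union of the sets $N$ and the intersection of the sets $L$; by compactness the result is locked. Treat in this way all formulas over the current $N$, and repeat $\omega$ times.
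\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Fix $n\geq3$. Take $p$ from Proposition~\ref{prop:rel}, and take $Z$, $W$, $R$ for $q=2n$ and $\eta=p/4$. Let $(N,L)$ be as in Lemma~\ref{lem:lock}(2), and put $w=\nu(W)\geq p$. Let $I$ be the set of blocks $v\in W$ with coordinates in $N$ and $L\subseteq Z(v)$. By Proposition~\ref{prop:rel}(2),
\begin{equation}\label{eq:I}
\nu(R(v,\cdot))>1-\eta\qquad\text{for all }v\in I .
\end{equation}

For a finite sequence $\bar v=(v_1,\dots,v_j)$ from $I$, possibly empty, define formulas over $N$ by
\[
U_{\bar v}(u)=\bigwedge_{i\leq j}R(v_i,u),\qquad\chi_{\bar v}(v)=\exists u\,\big(U_{\bar v}(u)\wedge R(u,v)\big).
\]
We claim that
\begin{equation}\label{eq:chi}
\nu(U_{\bar v}\wedge W)>0\ \Longrightarrow\ \nu(\chi_{\bar v})>1-\eta .
\end{equation}
Indeed, Lemma~\ref{lem:lock}(1) gives $u\in W$ satisfying $U_{\bar v}$, and a point $f\in Z(u)\cap L$. The formula $R(u,\cdot)$ implies $\chi_{\bar v}$, so $\nu(\chi_{\bar v})=\nu_f(\chi_{\bar v})\geq\nu_f(R(u,\cdot))>1-\eta$.

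Call $\bar v$ a \emph{ladder} if $v_i$ satisfies $\chi_{(v_1,\dots,v_{i-1})}$ for each $i$. We show that there are arbitrarily long ladders. Suppose that their lengths are bounded. Let $B\subseteq W$ be a Borel set of types over $N$ with $\nu(B)>0$. Choose a ladder $\bar v$ of maximal length such that $B'=B\cap U_{\bar v}$ has positive measure; the empty ladder is a candidate. By \eqref{eq:chi}, $\nu(\chi_{\bar v})>1-\eta$. If $v\in I$ satisfies $\chi_{\bar v}$, then $\bar v v$ is a longer ladder, so $B'\cap R(v,\cdot)$ is null.

Thus every subset of $W$ of positive measure contains such a set $B'$. A maximal disjoint family of them is countable and covers $W$ up to a null set. We obtain finitely many disjoint Borel sets $B_1,\dots,B_s\subseteq W$, of total measure greater than $w/2$, and formulas $\chi_1,\dots,\chi_s$ over $N$ with $\nu(\chi_j)>1-\eta$, such that
\[
v\in I\text{ and }\models\chi_j(v)\ \Longrightarrow\ \nu(B_j\cap R(v,\cdot))=0 .
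\]
The step function $F=\sum_j\nu(B_j)\chi_j$ has $\int_WF\,d\nu\geq\frac w2(w-\eta)$. So $F\geq(w-\eta)/2$ on some formula $\chi$ over $N$ with $\nu(\chi\wedge W)>0$. By the choice of $(N,L)$, some $v\in I$ satisfies $\chi$. For this $v$,
\[
\nu(\neg R(v,\cdot))\geq F(v)\geq\frac{w-\eta}2>\eta ,
\]
which contradicts \eqref{eq:I}.

A ladder of length $j$ provides pairs $(u_i,v_i)$, $i\leq j$, with $R(u_i,v_i)$ for all $i$ and $R(v_i,u_{i'})$ for all $i<i'$. Put
\[
\rho\big((u,v),(u',v')\big)=R(v,u')\wedge R(u',v').
\]
Then $\rho$ holds of all increasing pairs in arbitrarily long sequences, and hence in an infinite sequence by compactness. A cycle of length $\ell\leq n$ for $\rho$ would give a cycle of length $2\ell\leq q$ for $R$, and there is none. So $\rho$ witnesses $\SOP_n$.
\end{proof}

\section{A limiting example}

The first counterexample to the automorphism form of the conjecture is the smooth measure of \cite[Appendix A]{Hof1}. The following example is a type. It shows that the hypothesis of Theorem~\ref{thm:main}(1) is needed even for generically stable types, and it is the model for the proof above.

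\begin{example}\label{ex:tree}
Let $T$ be the theory of dense meet-trees in the language $\{\leq,\wedge\}$. It is $\aleph_0$-categorical and NIP, and it eliminates quantifiers \cite[Section 2.3.1]{Guide}. Fix a countable model $M$, an enumeration $\bar m$ of it, and a point $o\in M$. Let $p(\bar y)$ say that $\bar y$ is a copy of $\bar m$ lying in a new open cone above $o$:
\[
\bar y\equiv\bar m,\qquad y_i>o,\qquad y_i\wedge b=o\wedge b\quad\text{for all $i$ and all }b\in\cU .
\]
By quantifier elimination, $p$ is a complete global type definable over $o$.

The terms of a Morley sequence in $p$ lie in distinct open cones above $o$. A finite tuple $b$ meets at most $|b|$ of these cones, and a term whose cone avoids $b$ realizes $p|_{ob}$. So $p$ is generically stable, and its Dirac measure is fim.

Let $\bar m'\models p$, and let $o'$ be the copy of $o$ in $\bar m'$. If $\bar y$ lies in a new open cone above $o'$, then $y_i>o$ and $y_i\wedge b=o'\wedge b=o\wedge b$ for all $b\in\cU$. Thus $p$ is idempotent. However, an automorphism sending $\bar m$ to a realization of $p|_M$ moves $o$, and therefore moves $p$. So $p$ does not concentrate on its stabilizer.
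\end{example}

In this example the cones are exactly nested, and one formula serves at every level of precision. In Proposition~\ref{prop:rel} each level may need a new formula, and we do not know whether that can be avoided.

\begin{question}\label{q:nsop}
Does an idempotent fim kernel which is not transitive always yield the strict order property?
\end{question}

\end{document}
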